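\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\S{\mathbb S}
\def\I{\mathcal I}
\def\H{\mathcal H}
\def\E{\mathcal E}
\def\D{\mathcal D}
\def\X{\mathcal X}
\def\B{\mathrm B}

\begin{document}
\title[Uniqueness of isoparametric nodal solutions]{Uniqueness of isoparametric nodal solutions to the Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an isoparametric family on the round sphere $\S^n$ with at least two distinct principal curvatures. Fern\'andez and Petean proved that for every $k$ the Yamabe equation has a solution which is constant along the family and vanishes on exactly $k$ of its hypersurfaces. We prove that this solution is unique up to sign, for every family and every $k$. In particular we classify the $O(m)\times O(n+1-m)$-invariant solutions, $2\le m\le n-1$. Among functions constant along the family, the solution is nondegenerate, has Morse index $k+1$ and realizes the $(k+1)$-th Lusternik--Schnirelmann level. Its energy is asymptotic to an explicit multiple of $k^n$. The proof takes the phase angle as independent variable, which turns a suitable normal form of the reduced equation into a system with a convex-concave Hamiltonian.

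\textsc{Key words: } Yamabe equation; nodal solution; isoparametric hypersurfaces; uniqueness; singular ODE.

\textsc{2020 MSC: } 34B16, 35A02, 35B33, 53C21, 58J05.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

In this article we determine all the solutions to the Yamabe equation on the round sphere that are constant along an isoparametric family of hypersurfaces.

Let $n\geq3$ and $p:=\frac{n+2}{n-2}$. On $(\S^n,g_0)$ the equation reads
\begin{equation}\label{Eq:Yamabe}
-\Delta_{g_0}u+\frac{n(n-2)}{4}u=\frac{n(n-2)}{4}|u|^{p-1}u .
\end{equation}
Its positive solutions correspond to the conformal metrics of scalar curvature $n(n-1)$, and all of them are known \cite{o}. Nothing comparable is available for nodal solutions. The first ones were found by W.\,Y. Ding \cite{di}, who applied minimax methods to $O(m)\times O(n+1-m)$-invariant functions. Solutions of a different kind, built by superposing bubbles, appear in \cite{dpmpp}.

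The orbits of Ding's groups are the simplest nontrivial examples of \emph{isoparametric hypersurfaces}, that is, hypersurfaces with constant principal curvatures. We recall some results of H.\,F. M\"unzner \cite{m,cr}. A connected compact isoparametric hypersurface is a level set of the restriction $f:\S^n\to[-1,1]$ of a Cartan--M\"unzner polynomial, and the level sets of $f$ are connected. The number $\ell$ of distinct principal curvatures is $1,2,3,4$ or $6$. Their multiplicities alternate between two values $m_1,m_2\geq1$, and
\begin{equation}\label{Eq:Munzner}
\ell(m_1+m_2)=2(n-1),\qquad m_1=m_2\ \text{ unless }\ \ell\in\{2,4\}.
\end{equation}
For $\ell=1$ the functions of $f$ are axially symmetric, and none of them is a nodal solution. We assume throughout that $\ell\geq2$; Ding's case is $\ell=2$. Write $f=\cos 2t$ with $t\in[0,\pi/2]$, and put $\mu:=n(n-2)/\ell^2$. Then $u=w(t)$ solves \eqref{Eq:Yamabe} if and only if $w\in C^2[0,\pi/2]$ solves
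\begin{equation}\label{Eq:ODE}
w''+(m_1\cot t-m_2\tan t)\,w'+\mu\left(|w|^{p-1}w-w\right)=0
\end{equation}
with the boundary conditions
\begin{equation}\label{Eq:BC}
w'(0)=w'(\pi/2)=0;
\end{equation}
see \cite[Section 2]{fp}, where the variable is $r=2t$.

By a double shooting argument, J.\,C. Fern\'andez and J. Petean \cite{fp} showed that this problem has a solution with exactly $k$ zeroes for each $k\geq 1$. Existence was later extended to other exponents and other manifolds \cite{fpp,jp}, and M. Clapp, A. Salda\~na and A. Szulkin \cite{css} obtained such solutions for $\ell=2$ from optimal partitions. On uniqueness we know of two results, both with $\ell=2$. S. Neves and A. Pistoia \cite{np} take $m_1=m_2$ and $k=1$. They prove that there is only one monotone solution which is odd about $\pi/4$, and that it is nondegenerate among invariant functions (and, for large $n$, nondegenerate modulo conformal transformations). V. Badalucco \cite{b}, extending the theorem of M. Tang \cite{tang} in Euclidean space, proves uniqueness of the radial solutions of $\Delta u-u+|u|^{p-1}u=0$ with $k$ nodes on hyperbolic spaces of dimension at least three. Since the complement of a focal sphere is conformal to $\mathbb H^{m_1+1}\times\S^{m_2}$, this applies to \eqref{Eq:ODE} when $m_1\geq2$ and $m_2\geq m_1+2$.

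We settle the question for all $\ell\geq 2$, all multiplicities and all $k$.

\begin{theorem}\label{Th:ODE}
For every integer $k\geq0$, problem \eqref{Eq:ODE}--\eqref{Eq:BC} has exactly one solution $w_k$ with $w_k(0)>0$ and precisely $k$ zeroes. Moreover:
\begin{enumerate}
\item[(i)] $1=w_0(0)<w_1(0)<w_2(0)<\cdots$, and the zeroes of $w_k$ and $w_{k+1}$ strictly interlace;
\item[(ii)] if $m_1=m_2$, then $w_k(\pi/2-t)=(-1)^kw_k(t)$;
\item[(iii)] $w_k$ is nondegenerate and has Morse index $k+1$.
\end{enumerate}
\end{theorem}

Our proof does not follow the oscillations one at a time. After a Liouville transformation, the phase angle $\theta$ of a solution is increasing and can be used as independent variable. A reparametrized position $\sigma$ and a weighted energy $\eta$ then obey a Hamiltonian system, and we choose the transformation so that the Hamiltonian is convex in $\sigma$ and concave in $\eta$. For two solutions, the product $(\sigma_1-\sigma_2)(\eta_1-\eta_2)$ is therefore decreasing. If they have the same number of zeroes it tends to zero at both ends, so they coincide.

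Several ingredients are classical. Normal forms and their energies are used for positive solutions by Kwong and Li \cite{kl} and by Shioji and Watanabe \cite{sw}. Comparing solutions after a change of independent variable is the idea of the separation technique of Peletier and Serrin \cite{ps}. The monotone product is familiar from convex problems in the calculus of variations \cite{r}. Tanaka \cite{tan} derived uniqueness of nodal solutions of $u''+a(x)g(u)=0$ from a concavity condition on $a^{-1/2}$.

On the sphere, Theorem \ref{Th:ODE} becomes the following classification.

\begin{theorem}\label{Th:Main}
Let $\Sigma\subset\S^n$ be a connected compact isoparametric hypersurface with $\ell\neq1$. The solutions to \eqref{Eq:Yamabe} that are constant on the hypersurfaces parallel to $\Sigma$ are exactly
\[
0,\quad\pm u_0\equiv\pm1,\quad\pm u_1,\quad\pm u_2,\quad\dots,
\]
where the nodal set of $u_k$ consists of $k$ hypersurfaces parallel to $\Sigma$. In the space of $H^1$ functions constant on these hypersurfaces, $u_k$ is nondegenerate and has Morse index $k+1$.
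\end{theorem}

\begin{proof}
By uniqueness for the initial value problem, a nonzero solution of \eqref{Eq:ODE}--\eqref{Eq:BC} does not vanish at the endpoints and its zeroes are simple. So it has finitely many zeroes and equals $\pm w_k$ for some $k$. Take $u_k:=w_k(t)$.
\end{proof}

We turn to the energy $\E(u):=\int_{\S^n}|u|^{p+1}dV_{g_0}$. In \cite{fp} it is shown that $\E(u_k)\geq(k+1)Vol(\S^n)$. Uniqueness allows us to find the exact growth. Let $\Lambda_1\le\Lambda_2\le\cdots$ be the Lusternik--Schnirelmann levels of $\E$ among functions of $f$, defined in \eqref{Eq:Levels}. Let $\B$ be Euler's Beta function and set $\beta_i:=1-\frac{m_i}{n-1}$.

\begin{theorem}\label{Th:Energy}
The sequence $\E(u_k)$ is strictly increasing, $\E(u_k)=\Lambda_{k+1}$, and
\[
\lim_{k\to\infty}\frac{\E(u_k)}{k^n\,Vol(\S^n)}=\frac{n-2}{2(n-1)}\cdot
\frac{\left[\frac{2\ell}{n}\,\B\!\left(\frac{n-2}{2n},\frac12\right)\right]^n}
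{\B\!\left(\frac{m_1+1}{2},\frac{m_2+1}{2}\right)\B\!\left(\frac{\beta_1}{2},\frac{\beta_2}{2}\right)^{n-1}} .
\]
\end{theorem}

Thus minimax, shooting and optimal partitions all produce the same solutions. The relation between the first two was raised as a question in \cite{np}. All our statements concern functions of $f$. We do not claim nondegeneracy in the whole of $H^1(\S^n)$, and we do not decide whether some $u_1$ has least energy among all nodal solutions.

The article is arranged as follows. Section \ref{Sec:Normal} introduces the normal forms and lists the properties we need of them. In Section \ref{Sec:Comparison} we deduce uniqueness and nondegeneracy from these properties, and in Section \ref{Sec:Choice} we construct a normal form that has them. Theorem \ref{Th:ODE} is proved in Section \ref{Sec:Proof} and Theorem \ref{Th:Energy} in Section \ref{Sec:Energy}. One computation is left to Appendix \ref{Sec:Appendix}.

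\section{The reduced equation and its normal forms}\label{Sec:Normal}

Primes denote derivatives in $t$; other derivatives are written as subscripts. We set
\[
S:=\sin^2t,\qquad C:=\cos^2t,\qquad A:=\sin^{m_1}t\,\cos^{m_2}t,\qquad\varepsilon:=\frac{p-1}{2}=\frac{2}{n-2}.
\]
The volume of $\S^n$ projects to a multiple of $A\,dt$. Hence the $H^1$ functions of $f$ form the Hilbert space $\X$ with norm $\|w\|^2:=\int_0^{\pi/2}A(w'^2+\mu w^2)\,dt$. The Morse index of a solution $w$ is the index on $\X$ of
\[
\mathcal Q(\zeta):=\|\zeta\|^2-p\mu\int_0^{\pi/2}A|w|^{p-1}\zeta^2dt,
\]
and $w$ is nondegenerate if $\mathcal Q$ has trivial kernel.

A solution of \eqref{Eq:ODE}, or of its linearization, is \emph{regular} at an endpoint if it is $C^2$ up to that point and its derivative vanishes there. By the usual contraction argument, for each $d$ there is a unique local solution $w(\cdot,d)$ regular at $0$ with $w(0,d)=d$. It is $C^1$ in $d$, and $\partial_dw$ spans the solutions of the linearized equation that are regular at $0$. Also,
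\begin{equation}\label{Eq:Taylor}
\frac{w'(t,d)}{w(t,d)}=-\frac{\mu\,(|d|^{p-1}-1)}{m_1+1}\,t+o(t)\qquad(d\neq0).
\end{equation}
The reflection $t\mapsto\pi/2-t$ interchanges $m_1$ and $m_2$, so each statement about $0$ has a counterpart at $\pi/2$.

Given a smooth function $X>0$ on $(0,\pi/2)$, put $dx:=dt/X$ and $y:=(A/X)^{1/2}w$. Equation \eqref{Eq:ODE} takes the \emph{normal form}
\begin{equation}\label{Eq:Normal}
y_{xx}-Wy+K|y|^{p-1}y=0,\qquad K=\mu X^2(X/A)^{\varepsilon}.
\end{equation}
For $X\equiv1$, since $\mu=\frac14(m_1+m_2)^2-\ell^{-2}$, the potential is
\begin{equation}\label{Eq:W1}
W=\frac{m_1(m_1-2)}{4S}+\frac{m_2(m_2-2)}{4C}-\frac1{\ell^2}.
\end{equation}
Replacing any $X$ by $X\Psi$ has the effect
\begin{equation}\label{Eq:Change}
y\mapsto\Psi^{-1/2}y,\qquad K\mapsto\Psi^{2+\varepsilon}K,\qquad W\mapsto\Psi^2W+\tfrac14\Psi_x^2-\tfrac12\Psi\Psi_{xx},
\end{equation}
where $x$ is the old variable.

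For a nonzero solution write $y=\sqrt{2I}\cos\theta$ and $y_x=-\sqrt{2I}\sin\theta$, with $\theta$ continuous. Its energy is
\[
H:=\frac{y_x^2-Wy^2}{2}+\frac{K|y|^{p+1}}{p+1}=\H(x,I,\theta),
\]
where
\[
\H(x,I,\theta):=(\sin^2\theta-W\cos^2\theta)\,I+h(\theta)KI^{1+\varepsilon},\qquad h(\theta):=\frac{2^{1+\varepsilon}|\cos\theta|^{p+1}}{p+1}.
\]
From \eqref{Eq:Normal} we get
\begin{equation}\label{Eq:Polar}
\theta_x=\H_I,\qquad \frac{dH}{dx}=\H_x .
\end{equation}

Now take a second smooth function $\varphi>0$ and define
\[
d\sigma:=\varphi^{-2}dx,\qquad\eta:=\varphi^2H .
\]
As a function of $I\geq0$, $\H$ is convex, vanishes at $0$ and tends to $+\infty$. So for $\eta>0$ the equation
\begin{equation}\label{Eq:Implicit}
\varphi^2\,\H(x,I,\theta)=\eta
\end{equation}
has a unique positive root $I=\I(\sigma,\eta,\theta)$, at which $\H_I>0$. The function $\I$ is smooth in $(\sigma,\eta)$, with derivatives continuous in $\theta$, and
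\begin{equation}\label{Eq:Concave}
\I_{\eta\eta}=-\varphi^{-4}\,\H_{II}/\H_I^3<0\qquad\text{if }\cos\theta\neq0 .
\end{equation}

We call the pair $(X,\varphi)$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(C1)] $X\geq\sin t\cos t$; $X$ is increasing near $0$ and decreasing near $\pi/2$; and $\sin t\cos t\;\varphi'/\varphi$ is bounded.
\item[(C2)] If a solution of \eqref{Eq:ODE} is regular at an endpoint, then $H\to0$ there.
\item[(C3)] If a nonzero solution is defined on an open interval and $H$ has nonnegative limits at both of its ends, then $H>0$ in the interval.
\item[(C4)] $\I_{\sigma\sigma}>0$ whenever $\eta>0$ and $\cos\theta\neq0$.
\end{enumerate}

\begin{proposition}\label{Prop:Admissible}
An admissible pair exists for every $(\ell,m_1,m_2)$ with $\ell\geq2$ that satisfies \eqref{Eq:Munzner}.
\end{proposition}

The proof is given in Section \ref{Sec:Choice}.

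\section{Comparing solutions at the same angle}\label{Sec:Comparison}

In this section $(X,\varphi)$ is admissible. Along a solution with $H>0$ we have $\theta_x>0$, so $t$, $\sigma$ and $\eta$ are functions of $\theta$. Differentiating \eqref{Eq:Implicit} in $\eta$ and in $\sigma$, and using \eqref{Eq:Polar}, we find
\begin{equation}\label{Eq:Hamilton}
\sigma_\theta=\I_\eta(\sigma,\eta,\theta),\qquad\eta_\theta=-\I_\sigma(\sigma,\eta,\theta).
\end{equation}
Only in this section, $w_1$ and $w_2$ stand for two arbitrary solutions with $H_1,H_2>0$. On the common range of their angles we define
\[
\D(\theta):=\big(\sigma_1(\theta)-\sigma_2(\theta)\big)\big(\eta_1(\theta)-\eta_2(\theta)\big).
\]

\begin{lemma}\label{Lemma:Monotone}
If $w_1\not\equiv w_2$, then $\D$ is strictly decreasing.
\end{lemma}

\begin{proof}
Apply the fundamental theorem of calculus to $\I_\eta$ and $\I_\sigma$ on the segment from $(\sigma_2,\eta_2)$ to $(\sigma_1,\eta_1)$, which lies in $\{\eta>0\}$. The mixed derivatives cancel, and \eqref{Eq:Hamilton} gives
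\[
\D_\theta=(\eta_1-\eta_2)^2\,\overline{\I_{\eta\eta}}-(\sigma_1-\sigma_2)^2\,\overline{\I_{\sigma\sigma}},
\]
where the bar is the average over the segment. The ends of the segment are distinct, for otherwise the solutions would have the same Cauchy data at some point. By \eqref{Eq:Concave} and (C4), $\D_\theta<0$ except where $\cos\theta=0$.
\end{proof}

Next we look at the singular endpoints. If $w(0)>0$, we normalize the angle by $|\theta|<\pi/2$ near $t=0$.

\begin{lemma}\label{Lemma:Endpoint}
Let $w_1,w_2$ be regular at $0$, with $0<w_1(0)<w_2(0)$ and $H_1,H_2>0$. Then their angles have the same limit $\theta_-$ as $t\to0$. Moreover $t_2(\theta)<t_1(\theta)$ for $\theta$ near $\theta_-$, and $\D(\theta)\to0$ as $\theta\downarrow\theta_-$.
\end{lemma}

\begin{proof}
The letters $c$ and $M$ denote positive constants, and $t$ is small. Put $\omega_i:=\tan\theta_i=-(y_i)_x/y_i$. Since $\omega_2-\omega_1=X(w_1'/w_1-w_2'/w_2)$, formula \eqref{Eq:Taylor} gives
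\begin{equation}\label{Eq:Gap}
0<\omega_2(t)-\omega_1(t)\le MtX(t).
\end{equation}
The right side tends to $0$ and both $\omega_i$ are increasing. So they have the same limit in $[-\infty,\infty)$, and $t_2(\theta)<t_1(\theta)$.

By \eqref{Eq:Normal} and the positivity of $H$, each of the two solutions satisfies
\[
X\omega'=\omega_x=\frac{2H}{y^2}+\frac{p-1}{p+1}K|y|^{p-1}\geq\frac{p-1}{p+1}\,\mu X^2|w|^{p-1}.
\]
Hence $\omega_1'\geq cX$. Write $t_i=t_i(\theta)$, so that $\omega_1(t_1)=\omega_2(t_2)$. As $X$ is increasing,
\[
c\,(t_1-t_2)X(t_2)\le\omega_1(t_1)-\omega_1(t_2)=\omega_2(t_2)-\omega_1(t_2)\le Mt_2X(t_2).
\]
Thus $t_1/t_2$ is bounded. By (C1), $\varphi$ is comparable to $\varphi(t_2)$ on $[t_2,t_1]$ and $\int_{t_2}^{t_1}dt/X$ is bounded. Therefore
\[
|\sigma_1-\sigma_2|\le M\varphi(t_2)^{-2},\qquad|\eta_1-\eta_2|\le M\varphi(t_2)^2\big(H_1(t_1)+H_2(t_2)\big),
\]
and (C2) shows that $\D\to0$.
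\end{proof}

\begin{proposition}\label{Prop:Comparison}
Let $w_1,w_2$ solve \eqref{Eq:ODE}--\eqref{Eq:BC}, with $0<w_1(0)<w_2(0)$. Then $w_2$ has more zeroes than $w_1$. If $w_1$ has a $j$-th zero, it is larger than the $j$-th zero of $w_2$.
\end{proposition}

\begin{proof}
By (C2) and (C3), $H_i>0$ in $(0,\pi/2)$. The $j$-th zero of $w_i$ is the point where $\theta_i=(j-\frac12)\pi$. Let $k_i$ be the number of zeroes. By Lemma \ref{Lemma:Endpoint} and its counterpart at $\pi/2$, applied to $(-1)^{k_i}w_i$, the range of $\theta_i$ is an interval $(\theta_-,\theta_++k_i\pi)$ with $\theta_\pm$ independent of $i$.

Lemmas \ref{Lemma:Monotone} and \ref{Lemma:Endpoint} show that $\D$ is negative and decreasing on the common range. So $\sigma_1-\sigma_2$ never vanishes, and $t_2(\theta)<t_1(\theta)$ throughout. If $k_2<k_1$, this fails as $\theta\uparrow\theta_++k_2\pi$, because $t_2\to\pi/2$ while $t_1$ tends to an interior point. If $k_2=k_1$, the counterpart of Lemma \ref{Lemma:Endpoint} at $\pi/2$ gives $\D\to0$ at the upper end of the range, which is also impossible. Hence $k_2>k_1$, and the claim about the zeroes is a case of $t_2<t_1$.
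\end{proof}

The infinitesimal version of this argument controls the linearized equation.

\begin{proposition}\label{Prop:Index}
A nonzero solution $w$ of \eqref{Eq:ODE}--\eqref{Eq:BC} with $k$ zeroes is nondegenerate and has Morse index $k+1$.
\end{proposition}

\begin{proof}
We may assume that $d_0:=w(0)>0$. Let $v:=\partial_dw(\cdot,d_0)$. Given $t_*\in(0,\pi/2)$, for $d$ close to $d_0$ the solution $w(\cdot,d)$ exists on $[0,t_*]$ and has $H(t_*)>0$. By (C2) and (C3) it has $H>0$ in $(0,t_*]$. Let $(\hat\sigma,\hat\eta)$ be the derivative of $(\sigma,\eta)$ with respect to $d$ at $d_0$, taken at fixed $\theta$. Since $t_*$ is arbitrary, it is defined on the whole range of the angle of $w$. The surfaces $\{t=\mathrm{const}\}$ and $\{\theta=\mathrm{const}\}$ are both transversal to the flow. So at each point $(\hat\sigma,\hat\eta)$ is the image of $(v,v')$ under a linear isomorphism determined by $w$, and it never vanishes.

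Linearizing \eqref{Eq:Hamilton} we obtain
\[
(\hat\sigma\hat\eta)_\theta=\I_{\eta\eta}\,\hat\eta^2-\I_{\sigma\sigma}\,\hat\sigma^2,
\]
so $\hat\sigma\hat\eta$ is strictly decreasing. For the pair $w(\cdot,d)$, $w$, Lemmas \ref{Lemma:Monotone} and \ref{Lemma:Endpoint} give $\D\le0$. Dividing by $(d-d_0)^2$ and letting $d\to d_0$ we get $\hat\sigma\hat\eta\le0$. Therefore
\begin{equation}\label{Eq:Sign}
\hat\sigma\hat\eta<0\quad\text{everywhere}.
\end{equation}

Elements of the kernel of $\mathcal Q$ are regular at both endpoints, by elliptic regularity. If the kernel were nontrivial, $v$ would be a multiple of the derivative of the family of solutions regular at $\pi/2$. In that family $\D$ decreases to $0$ at the upper end of the range, so the same argument would give $\hat\sigma\hat\eta\geq0$. This contradicts \eqref{Eq:Sign}, and $w$ is nondegenerate.

The derivative of $\theta$ with respect to $d$ at fixed $t$ is $A(w'v-wv')/2I$, and $\hat\sigma$ is $-\sigma_\theta$ times this quantity. By \eqref{Eq:Sign}, $w'v-wv'$ has no zero in $(0,\pi/2)$. Hence $v$ and $w$ have no common zero, $v/w$ is strictly monotone in each nodal interval of $w$, and $v$ has at most $k+1$ zeroes. If $\zeta$ has compact support in $(0,\pi/2)\smallsetminus v^{-1}(0)$, then
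\[
\mathcal Q(\zeta)=\int_0^{\pi/2}Av^2\big((\zeta/v)'\big)^2dt\geq0 .
\]
The endpoints have zero capacity, because $m_1,m_2\geq1$. So these functions are dense in the subspace of $\X$ of functions vanishing on $v^{-1}(0)$, and the index is at most $k+1$. On the other hand, the restrictions $w^i$ of $w$ to its $k+1$ nodal intervals, extended by zero, satisfy $\mathcal Q(w^i)=(1-p)\|w^i\|^2<0$. So the index is $k+1$.
\end{proof}

\section{The choice of the normal form}\label{Sec:Choice}

Here we prove Proposition \ref{Prop:Admissible}. By symmetry we may assume that $m_1\le m_2$. There are three cases, and in two of them (C4) comes from the next lemma.

\begin{lemma}\label{Lemma:Criterion}
Let $n\geq4$. Suppose that, as functions of $\sigma$, $1/K$ is affine, $(K\varphi^2)^{-1/2}$ is convex and $(W/K)_{\sigma\sigma}>0$. Then \textup{(C4)} holds.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and $\theta$. After division by $K\varphi^2I$, equation \eqref{Eq:Implicit} becomes
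\[
\Phi(\sigma,I):=\frac{\sin^2\theta}{K}-\frac WK\cos^2\theta+h(\theta)I^{\varepsilon}-\frac{\eta}{K\varphi^2I}=0 .
\]
The function $(q,I)\mapsto q^2/I$ is convex for $I>0$ and increasing in $q>0$. Hence $1/(K\varphi^2I)$ is jointly convex in $(\sigma,I)$. Since $\varepsilon\le1$, $I^\varepsilon$ is concave. Differentiating $\Phi(\sigma,\I)=0$ twice, we get
\[
\Phi_I\,\I_{\sigma\sigma}=-D^2\Phi\big[(1,\I_\sigma),(1,\I_\sigma)\big]\geq(W/K)_{\sigma\sigma}\cos^2\theta ,
\]
and $\Phi_I>0$.
\end{proof}

The choice $X=A^{1/(n-1)}$ makes $K$ constant. For this choice we write $s,z,V$ in place of $x,y,W$. Thus
\[
s=\int_0^tA^{-\frac1{n-1}}dt\in(0,L),\qquad L=\tfrac12\B\big(\tfrac{\beta_1}2,\tfrac{\beta_2}2\big),\qquad z_{ss}-Vz+\mu|z|^{p-1}z=0 .
\]
Note that $0<\beta_i<1$ and $\beta_1+\beta_2=2-2/\ell\geq1$. Put $\rho:=S^{\beta_1/2}C^{\beta_2/2}$, so that
\[
\rho\,\partial_s=\sin t\cos t\,\partial_t=2SC\,\partial_S,\qquad\rho_s=\beta_1C-\beta_2S .
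\]
From \eqref{Eq:W1} and \eqref{Eq:Change},
\begin{equation}\label{Eq:V}
V=\frac{\gamma_1C+\gamma_2S}{\rho^2},\qquad\gamma_i:=\frac{(m_i-1)^2-\beta_i^2}{4}.
\end{equation}
Suppose that $w$ is regular at the endpoint with multiplicity $m_i$, and let $\delta$ be the distance from $t$ to it. Then $z^2=O(\delta^{m_i-1+\beta_i})$, while $z_s^2$ and $Vz^2$ are $O(\delta^{m_i-1-\beta_i})$. Hence
\begin{equation}\label{Eq:Decay}
z,\ z_s,\ Vz^2\longrightarrow0\quad\text{at that endpoint, if }m_i\geq2 .
\end{equation}

\subsection*{Case 1: $m_1,m_2\geq2$}
We take $X=A^{1/(n-1)}$ and $\varphi=\rho$. Condition (C1) is clear, and (C2) follows from \eqref{Eq:Decay}. Now $\gamma_1,\gamma_2>0$, and differentiating \eqref{Eq:V} gives
\[
V_\sigma=\rho^2V_s=-2\gamma_1Y_1+2\gamma_2Y_2,
\]
where
\begin{align*}
Y_1&=S^{-\beta_1/2}\,C^{1-\beta_2/2}\,\big(\beta_1C+(1-\beta_2)S\big),\\
Y_2&=C^{-\beta_2/2}\,S^{1-\beta_1/2}\,\big(\beta_2S+(1-\beta_1)C\big).
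\end{align*}
Since $\beta_1+\beta_2\geq1$, the three positive factors of $Y_1$ are nonincreasing in $S$, and those of $Y_2$ are nondecreasing. In each product the first factor has nonzero derivative. Thus $V_{\sigma\sigma}>0$. Also $K=\mu$, and $(1/\rho)_\sigma=-\rho_s$ is increasing. As $n\geq5$, Lemma \ref{Lemma:Criterion} yields (C4).

Finally, $V_s$ changes sign once, from negative to positive, and $dH/ds=-\frac12V_sz^2$. So $H$ is first strictly increasing and then strictly decreasing, which gives (C3).

\subsection*{Case 2: $m_1=1$ and $m_2\geq2$}
Here $\gamma_1<0$, and $V$ is concave near $s=0$. We take instead
\[
X=sA^{\frac1{n-1}},\qquad\varphi^2=R:=s^{2/\beta_1}.
\]
Since $2/\beta_1=2+\varepsilon$, formula \eqref{Eq:Change} gives
\[
x=\log s,\qquad y=s^{-1/2}z,\qquad K=\mu R,\qquad W=s^2V+\tfrac14,\qquad\sigma=-\frac{\beta_1}{2R}.
\]
Let $F:=\beta_1s/\rho$, so that $X=F\sin t\cos t/\beta_1$. In Appendix \ref{Sec:Appendix} we show that $F$ is a power series in $S$ with positive coefficients and constant term $1$, that $W=O(S)$ at $t=0$, and that
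\begin{equation}\label{Eq:Wconvex}
W_{RR}>0 .
\end{equation}

We have $\rho\,(\log\varphi)_s=1/F\le1$. Also $\rho\,(\log X)_s=\rho/s+(1-\beta_1)C-(1-\beta_2)S$ tends to $1$ at $t=0$ and to $\beta_2-1<0$ at $t=\pi/2$. This proves (C1). At $\pi/2$, (C2) follows from \eqref{Eq:Decay}. At $0$ it holds because $A/X$ is a smooth positive function of $S$, so that $y$ is bounded and $y_x$, $W$, $K$ are $O(t^2)$.

By \eqref{Eq:Wconvex}, $(W/R)_x>0$. Therefore
\[
\frac{d}{dx}\Big(\frac HR\Big)=-\frac{2+\varepsilon}{2R}\,y_x^2-\frac12\Big(\frac WR\Big)_xy^2<0,
\]
which implies (C3). Both $1/K$ and $(K\varphi^2)^{-1/2}$ are multiples of $\sigma$, and
\[
(W/R)_{\sigma\sigma}=4\beta_1^{-2}R^3\,W_{RR}>0 .
\]
As $n\geq4$, Lemma \ref{Lemma:Criterion} yields (C4).

\subsection*{Case 3: $m_1=m_2=1$}
Now $n=\ell+1$ and $\mu=1-\ell^{-2}$. This case includes $n=3$, where Lemma \ref{Lemma:Criterion} is not available, and we make $W$ constant. For $X=A$ the variable is $\xi=\log\tan t$. We have $S_\xi=2SC$, and the normal form is
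\[
w_{\xi\xi}+\mu SC\,(|w|^{p-1}w-w)=0 .
\]
Let $\psi_1$ solve $\psi_{\xi\xi}=\mu SC\psi$ with $(\psi_1,(\psi_1)_\xi)\to(1,0)$ as $\xi\to-\infty$. It is convex and increasing. Set $\psi_2(\xi):=\psi_1(-\xi)$, $q_i:=(\log\psi_i)_\xi$ and $\Psi:=\psi_1\psi_2\geq1$. From $(q_1)_\xi=\mu SC-q_1^2\le\frac\mu2S_\xi$ and symmetry,
\begin{equation}\label{Eq:q}
0<q_1\le\tfrac\mu2S,\qquad-\tfrac\mu2C\le q_2<0 .
\end{equation}
We take $X=A\Psi$ and $\varphi^2=K^{1/\varepsilon}$. Since $\Psi_{\xi\xi}=2(\mu SC+q_1q_2)\Psi$, formula \eqref{Eq:Change} gives
\[
K=\mu SC\,\Psi^{2+\varepsilon},\qquad W=\tfrac14\Psi^2(q_1-q_2)^2 .
\]
The function $W$ is constant, as $\Psi(q_1-q_2)$ is the Wronskian of $\psi_1$ and $\psi_2$.

We claim that $(\log K)_{xx}<0$. Indeed, $(\log K)_x=2(C-S)\Psi+(2+\varepsilon)\Psi_\xi$, and \eqref{Eq:q} implies $(C-S)(q_1+q_2)\le\frac\mu2SC$. Hence
\begin{align*}
\Psi^{-2}(\log K)_{xx}&=-8SC+2(C-S)(q_1+q_2)+2(2+\varepsilon)(\mu SC+q_1q_2)\\
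&\le\big((5+2\varepsilon)\mu-8\big)SC .
\end{align*}
If $\ell=2$ then $(5+2\varepsilon)\mu=27/4$. If $\ell\geq3$ then $\varepsilon\le1$ and $(5+2\varepsilon)\mu<7$. The claim follows.

Condition (C1) follows from \eqref{Eq:q}, because $(\log X)_\xi=C-S+q_1+q_2$ and $(\log K)_\xi$ is bounded. In terms of $w$,
\[
H=\frac\Psi2\,(w_\xi-q_1w)(w_\xi-q_2w)+\frac{\mu}{p+1}SC\,\Psi|w|^{p+1}.
\]
If $w$ is regular at $0$, then $w_\xi-q_1w=O(t^2)$, while $\Psi=O(t^{-1/2})$ by \eqref{Eq:q}. This and symmetry give (C2). Next, $dH/dx=K_x|y|^{p+1}/(p+1)$, and $K$ is strictly increasing for $t<\pi/4$ and strictly decreasing for $t>\pi/4$. This gives (C3).

Lastly, with $Z:=\varphi^2I$, equation \eqref{Eq:Implicit} reads
\[
(\sin^2\theta-W\cos^2\theta)Z+h(\theta)Z^{1+\varepsilon}=\eta,
\]
which does not involve $\sigma$. So $\I=Z(\eta,\theta)\,\varphi^{-2}$. Since $(\varphi^{-2})_\sigma=-\varepsilon^{-1}(\log K)_x$, the claim yields (C4). Proposition \ref{Prop:Admissible} is proved.\qed

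\section{Exactly one solution with $k$ zeroes: proof of the main Theorem}\label{Sec:Proof}

Existence is known from \cite{fp}. We prove it again by a short argument which also identifies the minimax levels. Relations between nodal properties and such levels for Sturm--Liouville problems were studied by Heinz \cite{he}.

We write $\E(w)$ for the energy of $u=w(t)$, so that
\begin{equation}\label{Eq:EnergyODE}
\E(w)=\frac{2\,Vol(\S^n)}{\B\big(\frac{m_1+1}2,\frac{m_2+1}2\big)}\int_0^{\pi/2}A|w|^{p+1}dt .
\end{equation}
Near each endpoint, $\X$ is the space of radial $H^1$ functions in dimension $m_i+1<n$. Hence $\X$ embeds compactly in $L^q(A\,dt)$ for some $q>p+1$. Consider the Nehari manifold
\[
\mathcal N:=\Big\{w\in\X\smallsetminus\{0\}:\ \|w\|^2=\mu\int_0^{\pi/2}A|w|^{p+1}dt\Big\}
\]
and the levels
\begin{equation}\label{Eq:Levels}
\Lambda_j:=\inf\Big\{\max_{\mathcal Z}\E:\ \mathcal Z\subset\mathcal N\text{ compact, symmetric, of genus}\geq j\Big\}.
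\end{equation}
Note that $\Lambda_1=\inf_{\mathcal N}\E>0$. By the compact embedding, $\E|_{\mathcal N}$ satisfies the Palais--Smale condition, and its critical points solve \eqref{Eq:ODE}--\eqref{Eq:BC}. The Lusternik--Schnirelmann theorem \cite[Section II.5]{st} says that each $\Lambda_j$ is a critical value, and that if $\Lambda_j=\Lambda_{j+1}$ there are infinitely many critical points at that level.

Suppose that $w^1,\dots,w^j\in\mathcal N$ are supported in intervals with disjoint interiors. Their span meets $\mathcal N$ in a compact symmetric set of genus $j$, on which $\E\le\sum_i\E(w^i)$ by H\"older's inequality. So
\begin{equation}\label{Eq:Partition}
\Lambda_j\le\E(w^1)+\dots+\E(w^j).
\end{equation}
The restrictions of a solution $w$ to its nodal intervals belong to $\mathcal N$. Thus, if $w$ has $k$ zeroes,
\begin{equation}\label{Eq:Nodal}
\E(w)\geq(k+1)\Lambda_1\qquad\text{and}\qquad\E(w)\geq\Lambda_{k+1}.
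\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{Th:ODE}.}]
By Propositions \ref{Prop:Admissible} and \ref{Prop:Comparison}, for each $k$ there is at most one solution with $w(0)>0$ and $k$ zeroes. The first inequality in \eqref{Eq:Nodal} then shows that each level contains finitely many solutions. Hence $\Lambda_1<\Lambda_2<\cdots$.

Choose a solution at each level $\Lambda_j$, and let $k_j$ be its number of zeroes. By uniqueness the $k_j$ are pairwise different. By the second inequality in \eqref{Eq:Nodal}, $k_j\le j-1$. Induction gives $k_j=j-1$. So $w_k$ exists for every $k\geq0$, and
\begin{equation}\label{Eq:Identification}
\E(w_k)=\Lambda_{k+1}.
\end{equation}

Clearly $w_0\equiv1$. Proposition \ref{Prop:Comparison} shows that $w_k(0)<w_{k+1}(0)$ and that the $j$-th zero of $w_k$ is larger than the $j$-th zero of $w_{k+1}$. Its counterpart at $\pi/2$ shows that the $j$-th zero of $w_k$ is smaller than the $(j+1)$-th zero of $w_{k+1}$. This is (i). If $m_1=m_2$, then $(-1)^kw_k(\pi/2-t)$ is a solution with $k$ zeroes which is positive at $0$, and (ii) follows from uniqueness. Statement (iii) is Proposition \ref{Prop:Index}.
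\end{proof}

\section{The energy of the solutions}\label{Sec:Energy}

\begin{proof}[\textbf{Proof of Theorem \ref{Th:Energy}.}]
In view of \eqref{Eq:Identification}, only the limit remains to be proved. We use the variables $s,z$ of Section \ref{Sec:Choice}. For functions with compact support in $(0,\pi/2)$,
\[
\|w\|^2=\int_0^L(z_s^2+Vz^2)\,ds,\qquad\int_0^{\pi/2}A|w|^{p+1}dt=\int_0^L|z|^{p+1}ds .
\]
For a compact interval $J\subset(0,L)$, the least value of the last integral among the elements of $\mathcal N$ supported in $J$ is
\[
e(J)=\min_{z\in H_0^1(J)\smallsetminus\{0\}}\left(\frac{\int_J(z_s^2+Vz^2)\,ds}{\mu\,\|z\|_{L^{p+1}}^2}\right)^{n/2}.
\]
If $V$ is replaced by $0$, the minimizer is a multiple of the positive solution of $z_{ss}+\mu z^p=0$ that vanishes on $\partial J$. The first integral of this equation shows that the minimum is then $\Gamma|J|^{1-n}$, where
\[
\Gamma:=\frac{n-2}{2(n-1)}\left[\frac\ell n\,\B\Big(\frac{n-2}{2n},\frac12\Big)\right]^n .
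\]
Fix a small $\delta>0$, and call $J$ \emph{short} if $|J|^2\max_J|V|\le\delta$. For short intervals, Poincar\'e's inequality gives
\begin{equation}\label{Eq:Short}
(1-\delta)^{n/2}\,\Gamma|J|^{1-n}\le e(J)\le(1+\delta)^{n/2}\,\Gamma|J|^{1-n}.
\end{equation}
Put $e_k:=\int_0^{\pi/2}A|w_k|^{p+1}dt$. By \eqref{Eq:EnergyODE} and the value of $L$, it suffices to show that $e_k/k^n\to\Gamma L^{1-n}$.

\textbf{Step 1.} \emph{The upper bound.} Divide $[\delta,L-\delta]$ into $k+1$ equal intervals. They are short if $k$ is large. By \eqref{Eq:Partition}, \eqref{Eq:Identification} and \eqref{Eq:Short},
\[
e_k\le(1+\delta)^{n/2}\,\Gamma\,(k+1)^n(L-2\delta)^{1-n}.
\]

\textbf{Step 2.} \emph{Only $O(\log k)$ of the intervals between consecutive zeroes of $w_k$ are not short.} Let $t_1$ be the first zero of $w_k$, and let $w^1$ be the restriction of $w_k$ to $[0,t_1]$, extended by zero. By H\"older's inequality and the embedding of $\X$ in $L^q(A\,dt)$,
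\[
\|w^1\|^2=\mu\int_0^{t_1}A|w^1|^{p+1}dt\le M\,t_1^{\,1-\frac{p+1}q}\,\|w^1\|^{p+1}.
\]
As $\|w^1\|^2\le\mu e_k=O(k^n)$, we get $\log(1/t_1)=O(\log k)$. The same holds at the other endpoint. Let $r(s):=\min\{s,L-s\}$. Since $r$ is comparable to $\rho$, the integral of $ds/r$ from the first to the last zero is $O(\log k)$. By \eqref{Eq:V}, $|V|\le M/r^2$. So an interval $J$ which is not short satisfies $\min_Jr\le M_\delta|J|$, and then $\int_Jds/r\geq1/(M_\delta+1)$. This proves Step 2.

\textbf{Step 3.} \emph{The lower bound.} By Step 2, $w_k$ has $N=k-O(\log k)$ short nodal intervals, of total length at most $L$. By \eqref{Eq:Short} and Jensen's inequality,
\[
e_k\geq(1-\delta)^{n/2}\,\Gamma\,N^nL^{1-n}.
\]
Let $k\to\infty$ and then $\delta\to0$ in Steps 1 and 3.
\end{proof}

\appendix
\section{}\label{Sec:Appendix}

We prove the statements used in Case 2 of Section \ref{Sec:Choice}.

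\begin{lemma}
Let $m_1=1$ and $m:=m_2\geq2$. Then $F=\beta_1s/\rho$ is a power series in $S$ with positive coefficients and constant term $1$. The function $W=s^2V+\frac14$ is $O(S)$ at $t=0$, and $W_{RR}>0$, where $R=s^{2/\beta_1}$.
\end{lemma}

\begin{proof}
Put $a:=\beta_1/2$, $b:=\beta_2/2$, $j:=a+b=1-1/\ell$, $\tau:=2j-1$ and $\lambda:=\gamma_2/a^2$. By \eqref{Eq:Munzner} there are two possibilities:
\[
\begin{array}{lllll}
\ell=2:&\tau=0,&a=\frac{m}{2(m+1)},&b=\frac1{2(m+1)},&\lambda=m^2-2;\\[4pt]
\ell=4:&\tau=\frac12,&a=\frac{2m+1}{4(m+1)},&b=\frac{m+2}{4(m+1)},&\lambda=\frac{m(2m^2-m-4)}{2m+1}.
\end{array}
\]
In both of them
\begin{equation}\label{Eq:Parameters}
\tfrac13\le a<\tfrac12,\qquad\tau\le\frac j{a+1},\qquad\lambda\geq\tfrac45>j,\qquad2b\lambda>a .
\end{equation}
For $\ell=2$ the last inequality is $2m^2-4>m$. For $\ell=4$ it reads $\frac8{15}>\frac5{12}$ if $m=2$, and it follows from $\lambda>1$ and $2b>\frac12$ if $m\geq3$.

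\textbf{Step 1.} \emph{Power series.} The function $F$ is the solution of $SC\,F_S=a-(aC-bS)F$ which is bounded at $S=0$. Hence, for $0\le S<1$,
\[
F=\sum_{i\geq0}F_iS^i,\qquad F_0=1,\qquad F_i=\frac{j+i-1}{a+i}\,F_{i-1}.
\]
Define
\[
P:=CF,\quad Q:=SF,\quad G:=F-1,\quad\kappa:=SC\,F_S=a(1-P)+bQ,\quad E:=G-\kappa .
\]
The series of $Q$, $G$, $1-P$, $\kappa$ and $E$ have no constant term. For $i\geq1$ their coefficients of $S^i$ are $F_{i-1}$ times, respectively,
\[
1,\qquad\frac{j+i-1}{a+i},\qquad\frac{1-b}{a+i},\qquad\frac{a+bi}{a+i},\qquad\frac{(1-b)(i-1)}{a+i}.
\]
At $i=1$ the second and the fourth of these equal $j/(a+1)$; the second increases with $i$ and the fourth decreases. With \eqref{Eq:Parameters} we obtain
\begin{equation}\label{Eq:Bounds}
0<P<1,\qquad0<\kappa\le jQ,\qquad\tau Q\le G .
\end{equation}
For $i\geq1$, the coefficient of $S^{i+1}$ in $CE=(1-S)E$ is
\[
\frac{(1-b)F_{i-1}}{a+i}\cdot\frac{1+a-(1-b)i}{a+i+1}\le\frac{F_{i-1}}{a+i}\cdot\frac j2\le\frac{F_{i-1}}{2}\cdot\frac{a+bi}{a+i},
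\]
and the lower coefficients vanish. Thus $2CE\le S\kappa$, that is,
\begin{equation}\label{Eq:E}
2PE\le Q\kappa .
\end{equation}

\textbf{Step 2.} \emph{The second derivative.} Since $\gamma_1=-a^2$, formula \eqref{Eq:V} gives
\[
4W=1-FP+\lambda FQ,
\]
which is $O(S)$. Denote by a dot the operator $R\,\partial_R=as\,\partial_s=FSC\,\partial_S$. Then
\[
\dot F=\dot G=F\kappa,\qquad\dot P=P(\kappa-Q),\qquad\dot Q=Q(\kappa+P).
\]
Hence $(FP)^{\displaystyle\cdot}=-FP\,\Xi_1$ and $(FQ)^{\displaystyle\cdot}=FQ\,(1+\Xi_2)$, where
\[
\Xi_1:=Q-2\kappa=2aG-\tau Q,\qquad\Xi_2:=2\kappa+P-1=(1-2a)G+\tau Q .
\]
As $R^2W_{RR}=\ddot W-\dot W$, we arrive at
\begin{equation}\label{Eq:Second}
\frac{4R^2W_{RR}}{F}=\lambda Q\big(\dot\Xi_2+\Xi_2+\Xi_2^2\big)+P\big(\dot\Xi_1-\Xi_1-\Xi_1^2\big).
\end{equation}

\textbf{Step 3.} \emph{Positivity.} By \eqref{Eq:Bounds}, $\dot Q=Q\kappa+QP\geq(Q+P)\kappa=F\kappa$. So $\dot\Xi_2\geq(1-2a+\tau)F\kappa=2bF\kappa$, and
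\[
\dot\Xi_2+\Xi_2+\Xi_2^2\geq2bF\kappa+\tau Q .
\]
Next, $(2a-1)G\le\Xi_1\le2aG$, so $\Xi_1^2\le4a^2G^2\le2aG^2$ by \eqref{Eq:Parameters}. Also $\dot G-G=G^2-EF$ and $\dot Q-Q\le Q\kappa$. Therefore $\dot\Xi_1-\Xi_1-\Xi_1^2\geq-2aEF-\tau Q\kappa$, and \eqref{Eq:E} gives
\[
P\big(\dot\Xi_1-\Xi_1-\Xi_1^2\big)\geq-aFQ\kappa-\tau Q\kappa .
\]
Inserting both bounds in \eqref{Eq:Second},
\[
\frac{4R^2W_{RR}}{F}\geq(2b\lambda-a)\,FQ\kappa+\tau Q\,(\lambda Q-\kappa).
\]
The right side is positive by \eqref{Eq:Parameters} and \eqref{Eq:Bounds}.
\end{proof}

\end{document}
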